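# Phase space spirals and radial chaos in holographic superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probe holographic superconductor in $d\ge3$ boundary dimensions with a scalar of positive mass squared. We prove that, for every $m^2>0$, the horizon data of the ground state approach a limit point along a logarithmic spiral as the temperature is lowered, and we find its exponent in closed form. We then prove that the radial evolution is chaotic, in the sense of positive topological entropy, if and only if $m^2>0$. As a consequence, the number of source-free solutions with exactly $n$ nodes, at the same chemical potential and the same sufficiently low temperature, is at least exponential in $n$. We also show that the specific heat is positive at low temperature and grows as $T^{d-1}\ln(\mu/T)$, with an exact coefficient.

## I. Introduction

The AdS/CFT correspondence [1] provides a simple model of a strongly coupled superconductor, in which a charged scalar condenses outside a black hole [2, 3]. Most studies take $m^2\le0$ [4]. For $m^2>0$ the order parameter is an irrelevant operator, and only the charge density can drive the condensation.

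Kim, Ko and Sin [5] found numerically that a condensate still forms in this case. They plotted the horizon data of the source-free solutions, which they called the phase space, and saw its contours fold as $m^2$ increases. They noticed a sharp sensitivity to the horizon data and asked whether it is related to chaos. They also reported a negative specific heat on the folded part, and discarded that part.

Several related facts have been found since. Gubser and Nellore [6] showed that the backreacted model with $m^2>0$ has Lifshitz solutions whose perturbations are often oscillatory, and they constructed domain walls numerically. Zheng [7] rigorously constructed hairy black holes near the onset of condensation. Yu [8] proved that a nodeless probe condensate is unique and minimizes the free energy. Solutions with nodes have been studied as excited states, labelled by their node number [9]. Radial chaos is known behind the horizon in a different model [10]. To our knowledge, neither the global shape of the folded contour nor the question of chaos in Ref. [5] has been settled.

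In this work we settle both analytically. The ground state contour folds infinitely many times for every $m^2>0$ (Theorem 1). The radial flow contains a horseshoe, with the sharp threshold $m^2=0$, and every arc crossing the ground state contour realizes its symbolic dynamics (Theorem 2). It follows that the node number is far from labelling the excited states (Theorem 3). Finally we calculate the specific heat at low temperature (Theorem 4).

## II. The Abelian Higgs Model and Its Radial Flow

We use the model of Ref. [5], a Maxwell field and a scalar of unit charge on the fixed background
$$ds^2=z^{-2}\left(-f\,dt^2+dz^2/f+d\vec x^{\,2}\right),\qquad f=1-(z/z_0)^d,\qquad T=\frac{d}{4\pi z_0},$$
with $d\ge3$. The equations for the real scalar $\psi(z)$ and for $A=A_t(z)$ are
$$\psi''+\Big(\frac{f'}f-\frac{d-1}z\Big)\psi'+\Big(\frac{A^2}{f^2}-\frac{m^2}{z^2f}\Big)\psi=0,\qquad A''+\frac{3-d}{z}A'-\frac{\psi^2}{z^2f}A=0. \tag{1}$$
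Until Sec. V we set $z_0=1$, so that $\mu=A(0)$ stands for $d\mu/4\pi T$. Unless stated otherwise, $m>0$. We write $m^2=\Delta\beta$ with $\beta=\Delta-d>0$.

A regular solution has $A(1)=0$ and $\psi'(1)=-m^2\psi(1)/d$. It depends analytically on its horizon data
$$P=(h,E)=(\psi(1),-A'(1)),\qquad E>0 .$$
Up to a rescaling of the axes, this is the plane drawn in Ref. [5]. The solution is *source-free* if $\psi=O(z^\Delta)$ and $\mu$ is finite. A *ground state* is a source-free solution with $\psi>0$.

Define $\tau$ by $e^{d\tau}=z^{-d}-1$, so that the horizon is at $\tau=-\infty$ and the boundary is at $\tau=+\infty$. Put
$$p=-zf\psi',\qquad a=zA,\qquad b=-z^2A',\qquad \chi=z^d=1-f .$$
Then Eq. (1) becomes a polynomial flow for $Y=(\psi,p,a,b,\chi)$:
$$\begin{aligned}
\dot\psi&=p, & \dot p&=-dfp+(m^2f-a^2)\psi,\\
\dot a&=f(b-a), & \dot b&=\psi^2a-(d-1)fb, & \dot\chi&=-df\chi .
\end{aligned}\tag{2}$$
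We work in the forward invariant region $\mathcal M=\{a,b\ge0,\ 0\le\chi<1\}$. The invariant set $\chi=0$ describes zero temperature. Orbits exist for all later $\tau$: the logarithmic derivative of $\psi^2+p^2/(1+a^2)$ is at most $1+|m^2|$, and the equations for $a,b$ are linear once $\psi$ is given.

The ratios $q=p/\psi$ and $y=b/a$ obey
$$\dot q=-q^2-dfq+m^2f-a^2,\qquad \dot y=\psi^2-fy(y+d-2),\qquad \dot a/a=f(y-1). \tag{3}$$
On an interval where $a^2<m^2f$, a nonzero scalar with $\psi p\ge0$ at one time has $\psi p>0$ afterwards. It therefore has at most one node there, and a decaying tail has none. Below, $c$ and $C$ denote positive constants, and $F\asymp G$ means $cG\le F\le CG$.

Two equilibria are important. The first is the origin $O$, with eigenvalues $\beta,-\Delta,-1,1-d,-d$. In the coordinates
$$\xi=p+\Delta\psi,\qquad \eta=p-\beta\psi,$$
its local stable manifold is an analytic graph $\xi=g(\eta,a,b,\chi)$, with $Dg(0)=0$ and $g$ odd in $\eta$. We put $\zeta=\xi-g$, which measures the source. The unstable manifold is the whole $\xi$ axis.

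On the stable manifold, variation of constants in Eq. (2) gives
$$\psi,p=O(e^{-\Delta\tau}),\qquad a=O(e^{-\tau}),\qquad b=O(e^{-(d-1)\tau}), \tag{4}$$
and the same bounds hold for tangent variations. Thus the source-free solutions are the regular solutions that tend to $O$. For the orbit starting at $Y$, define
$$\hat\mu(Y)=\lim_{t\to\infty}e^ta(t)=a(0)+\int_0^\infty e^t(fb+\chi a)\,dt\in[0,\infty].$$
By Eq. (4), $\hat\mu$ is finite and smooth on the local stable manifold. A regular solution has $\hat\mu(Y(\tau))=\mu e^{-\tau}$.

The second equilibrium is
$$X=(\sqrt{d-1},\,0,\,m,\,m,\,0),$$
the probe version of the Lifshitz solution of Ref. [6]. Apart from $-d$, its eigenvalues solve $(\lambda^2+d\lambda)^2=-4m^2(d-1)$. They are $\lambda,\bar\lambda,-d-\lambda,-d-\bar\lambda$, where
$$\lambda=\alpha+i\omega=-\frac d2+\sqrt{\frac{d^2}4+2im\sqrt{d-1}},\qquad \alpha>0,\quad\omega>0 . \tag{5}$$

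Call an orbit *positive* if $\psi,a>0$ along it. Take two positive orbits with the same $\chi(\tau)$. Let $w=1/\chi$, or $w=e^{d\tau}$ if $\chi=0$, so that $\dot w=dfw$. Equation (3) gives
$$\begin{aligned}
Q&=w\big[(\psi_1^2-\psi_2^2)(q_1-q_2)+(a_1^2-a_2^2)(y_1-y_2)\big],\\
\dot Q&=w\big[(\psi_1^2+\psi_2^2)(q_1-q_2)^2+f(a_1^2+a_2^2)(y_1-y_2)^2\big].
\end{aligned}\tag{6}$$
For a solution of the linearized equations with $\delta\chi=0$, the corresponding identity is
$$\frac{d}{d\tau}\Big(w\,[\psi\,\delta\psi\,\delta q+a\,\delta a\,\delta y]\Big)=w\,[\psi^2\delta q^2+fa^2\delta y^2]. \tag{7}$$
These are identities of Brezis–Oswald type [11]. The uniqueness in case (i) below is known from Ref. [8].

**Lemma 1.** There is at most one positive orbit of each of the following kinds:

(i) from the horizon to $O$, with given $\mu$;

(ii) from the horizon to $X$;

(iii) from $X$ to $O$ at $\chi=0$, with given $\hat\mu(Y(0))$.

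In each case the linearized problem has only the zero solution. Here the variation is required to be regular at the horizon, tangent to the relevant stable or unstable manifolds, and to have $\delta\hat\mu=0$ in (i) and (iii).

*Proof.* We check that $Q$ vanishes at each possible end. At the horizon $q_i\to0$, $a_i\to0$ and $y_1-y_2=O(1)$. At $O$ we have $q_i\to-\Delta$, $y_i=O(e^{-(d-2)\tau})$ and $a_1^2-a_2^2=o(e^{-2\tau})$, while $w\psi_i^2\to0$. An orbit tending to $X$ does so faster than $e^{-2d\tau/3}$, and $Q/w$ is quadratic in the differences. For orbits leaving $X$, $w\to0$.

Hence $\dot Q\equiv0$, so $q_1=q_2$ and $y_1=y_2$. Equation (3) then gives $a_1=a_2$ and $\psi_1=\psi_2$. The same argument applies to Eq. (7). ∎

## III. The Phase Space Spiral

In this section we determine the ground state contour. Let $\mu_c$ be the lowest $\mu>0$ at which the linear scalar equation on the normal background $A=\mu(1-z^{d-2})$ has a nonzero source-free solution.

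**Theorem 1.** Let $m^2>0$. A ground state exists exactly for $\mu>\mu_c$, and its data $P(\mu)$ form a smooth simple curve. There is a unique positive regular solution tending to $X$, with data $P_*$. There is an invertible real-linear map $J:\mathbb R^2\to\mathbb C$ such that
$$J\big(P(\mu)-P_*\big)=\mu^{-\alpha-i\omega}\,\big(1+o(1)\big),\qquad\mu\to\infty . \tag{8}$$

Spirals produced by complex exponents are familiar from brane embeddings [12]. The main task here is to prove that the ground states reach the regime governed by $X$.

*Proof. Step 1: uniform bounds.* We show that all ground states satisfy $|Y|\le C$.

By Eq. (3), $\dot q\le-q^2/2+d^2/2+m^2-a^2$. Since $\dot a\ge-a$, a large value of $a$ would make $q$ blow up within unit time, producing a node. Hence $a\le C$.

For $\tau\ge0$ we have $\dot a\ge b/2-a$ and $\dot b\ge-(d-1)b$, so $a(\tau+1)\ge cb(\tau)$ and $b\le C$. The function $z^{1-d}b$ increases with $\tau$, so $b\le C$ also for $\tau\le0$. In particular $E\le C$ and $a\le Cf$.

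The scalar increases away from the horizon and later decays, so it has an interior maximum $\psi_{\max}$. There $p=0$ and $a^2\ge m^2f\ge m^2a/C$, so $a\ge c$. On a following interval of fixed length, $\psi\ge\psi_{\max}/2$ and $a\ge c$. The equation for $b$ then gives $\psi_{\max}^2\le C$. Finally, $\dot p=-dfp+O(f)$ bounds $p$.

*Step 2: bounded orbits.* Let $\mathcal B$ be the compact set of points with $\chi\le1/2$ whose forward orbits satisfy $\psi\ge0$ and $|Y|\le C$. Points of $\mathcal B$ close to $O$ lie on its local stable manifold. Otherwise a limit of their orbits would contain half of the $\xi$ axis, which is unbounded.

If $\hat\mu(Y)<\infty$ for $Y\in\mathcal B$, then $a,b,\chi\to0$. The only bounded complete orbit with $a=b=\chi=0$ is $O$, so the orbit tends to $O$. By the previous paragraph, $\hat\mu|_{\mathcal B}$ is continuous at such $Y$. It is also continuous where it is infinite, being a supremum of continuous functions. Thus $\hat\mu:\mathcal B\to[0,\infty]$ is continuous.

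Now consider a complete orbit in $\mathcal B$. It has $\chi=0$. If $\psi$ or $a$ vanishes somewhere, it vanishes identically. The remaining equations are then linear and hyperbolic, and the orbit is $O$.

Otherwise $q$ and $y$ are bounded, because they solve Riccati equations with bounded coefficients on the whole line. Apply Eq. (6) with $X$ as the second orbit. Then $Q(-\infty)=0$, and
$$e^{-d\tau}Q=\dot V,\qquad V=\tfrac12\psi^2-(d-1)\ln\psi+\tfrac12a^2-m^2\ln a .$$
Unless the orbit is $X$, we have $Q>0$, so $V$ strictly increases. The function $V$ is proper on the positive quadrant and has its minimum at $X$. Hence the backward limit is $X$. In forward time $V\to\infty$, so $a\psi\to0$ and the limit is $O$.

By Lemma 1(iii), the only complete orbits in $\mathcal B$ are therefore $O$, $X$ and at most one domain wall $\Gamma$ from $X$ to $O$. We normalize it by $\hat\mu(\Gamma(t))=e^{-t}$.

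*Step 3: the branch.* For a ground state, $A$ is a strictly convex function of $1-z^{d-2}$, so $A<\mu(1-z^{d-2})$ for $0<z<1$. Sturm comparison gives $\mu>\mu_c$.

Ground states with small $h$ exist. Indeed, evaluate $\zeta$ at a fixed late time. The ratio $\zeta/h$ is continuous at $h=0$, where it is a nonzero multiple of the source of the linear solution, and this changes sign at the simple eigenvalue $\mu_c$.

By Lemma 1(i) and the implicit function theorem, the set of $\mu$ with a ground state is open, $P(\mu)$ is smooth, and $d\zeta\neq0$ on the contour. This set is also closed in $(\mu_c,\infty)$. By Steps 1 and 2, a limit of ground states is source-free with the limiting $\mu$. It has $h>0$, since otherwise $\psi/h$ would converge to a nonnegative regular solution of the linear equation, whereas that solution changes sign for $\mu>\mu_c$. So ground states exist for all $\mu>\mu_c$. The curve is simple because $P$ determines $\mu$.

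*Step 4: low temperature.* Let $L=\ln\mu\to\infty$. Any limit of $P(\mu)$ gives an orbit with $\hat\mu=\infty$, which tends to $X$ by Step 2. By Lemma 1(ii) this limit is unique, so $P(\mu)\to P_*$.

If also $\tau\to\infty$, every limit point of $Y_\mu(\tau)$ lies on a complete orbit in $\mathcal B$. It is identified by the value $\hat\mu(Y_\mu(\tau))=e^{L-\tau}$. Hence $\Gamma$ exists and
$$Y_\mu(L+t)\to\Gamma(t). \tag{9}$$
For the same reason, given a neighbourhood $\mathcal N$ of $X$, there are $\tau_0,t_0$ such that $Y_\mu(\tau)\in\mathcal N$ for $\tau_0\le\tau\le L-t_0$ and all large $\mu$.

*Step 5: passage near $X$.* Choose coordinates $(u,v)\in\mathbb C\times\mathbb R^3$ on a small $\mathcal N$, with stable manifold $u=0$ and unstable manifold $v=0$. The eigenvalues $\lambda,\bar\lambda$ are nonresonant and lie in the right half plane, so Poincaré's theorem [13] lets us take the flow on $v=0$ to be linear. This parametrizes the whole unstable manifold by a map $\Phi$, on which the flow is $\Phi(u)\mapsto\Phi(e^{\lambda t}u)$. We scale $u$ so that $\Gamma(t)=\Phi(e^{\lambda t})$.

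While an orbit stays in $\mathcal N$ after $\tau_0$,
$$\dot u=\lambda u+B(u,v)u,\qquad \|B\|\le C|v|\le Ce^{-\tau},$$
with $B$ real-linear. Thus $e^{-\lambda\tau}u$ obeys a linear equation whose coefficients are bounded by $Ce^{-\tau}$. By dominated convergence, its propagator has an invertible limit as $P\to P_*$ and $\tau\to\infty$. By Lemma 1(ii), $P\mapsto u(\tau_0)$ is a local diffeomorphism vanishing at $P_*$. Therefore
$$u(\tau)=e^{\lambda\tau}\big[J(P-P_*)+o(|P-P_*|)\big] \tag{10}$$
with $J$ invertible, as long as the orbit stays in $\mathcal N$. Taking $\tau=L-t_0$ and using Eq. (9) gives Eq. (8). ∎

We shall also need the converse of the last step. Define
$$P(\sigma,L)=P_*+J^{-1}\big(e^{i\sigma-\lambda L}\big).$$
The bound $|u(\tau)|\le Ce^{\alpha(\tau-L)}$ keeps this orbit in $\mathcal N$ until $L-t_0$, for a large fixed $t_0$. Equation (10) then gives
$$Y_{P(\sigma,L)}(L)\to\Phi(e^{i\sigma})\qquad(L\to\infty), \tag{11}$$
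uniformly in $\sigma$.

For the case $d=3$, $m^2=1.36$ of Ref. [5], Eq. (5) gives $\alpha\approx0.267$ and $\omega\approx0.933$. Asymptotically, one turn lowers $T/\mu$ by a factor of about $840$ and shrinks the spiral by a factor of about $6$. As $m\to0$, $\omega\simeq2m\sqrt{d-1}/d$. The folding thus persists at small mass, but one turn takes an exponentially large range of temperature.

## IV. Chaos and Excited States

We now consider data close to a source-free solution. The small source grows toward the boundary and drives up the electric field. The scalar then oscillates rapidly and is damped, and the orbit returns to $O$ with a new small source. We call this excursion a *burst*.

**Theorem 2.** (a) The flow (2) has a compact invariant set in $\mathcal M$ with positive topological entropy if and only if $m^2>0$.

(b) Let $m^2>0$. Take an arc of horizon data, however short, which crosses the ground state contour transversally. For every large integer $N$, put $\mathcal I=\{N^5,N^5+1,\dots,2N^5\}$. For each finite sequence $n_1,\dots,n_j$ in $\mathcal I$, the arc contains a source-free solution with $j$ successive bursts having these numbers of nodes. For each infinite sequence in $\mathcal I$, it contains a limit of such data whose solution is bounded and goes through that infinite sequence of bursts.

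**Theorem 3.** Let $m^2>0$. There are $\kappa>0$ and $n_0$, depending only on $d$ and $m$, with the following property. For each $n\ge n_0$ and every $\mu$ above a threshold depending on $n$, there are at least $e^{\kappa n}$ source-free solutions with chemical potential $\mu$, $h>0$ and exactly $n$ nodes. For fixed $n$ their data satisfy $|P-P_*|\asymp\mu^{-\alpha}$.

Both theorems rest on an estimate for one burst. Fix a small $\varepsilon>0$ and the section
$$\Sigma=\{a=\varepsilon,\quad |\xi|,|\eta|\le\varepsilon/2,\quad 0\le b,\chi\le\varepsilon/2\}.$$
For a point of $\Sigma$ with $\zeta\ne0$, put $\ell=\ln(1/|\zeta|)$. Write $(\psi,p)\propto(\sin\theta,\cos\theta)$. The angle $\theta$ increases through a multiple of $\pi$ at each node.

**Lemma 2.** There is $K>0$ such that every point of $\Sigma$ with sufficiently large finite $\ell$ returns to $\Sigma$. The first return map $\mathcal R$ and the return time are continuous there. The angle gained, $\Theta$, and the amplitude on return satisfy
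$$\ell\le\Theta\le\ell^5,\qquad \big(|\xi|+|\eta|\big)_{\rm return}\ge\ell^{-K}. \tag{12}$$

*Proof.* We start the orbit at $\tau=0$. Constants depend only on $d,m,\varepsilon$, and $o(1)$ refers to $\ell\to\infty$.

*Stage 1: passage near $O$.* While $|\zeta|\le\varepsilon$, the orbit stays within $O(\varepsilon)$ of $O$, and Eq. (3) keeps $y\le1/2$. We have
$$\dot\zeta=(\beta+O(\varepsilon))\zeta,\qquad -1\le\dot a/a\le-\tfrac14,\qquad \dot\eta=-\Delta\eta+O\big(\varepsilon(a^2+\chi)\big).$$
So $|\zeta|=\varepsilon$ at a time $\tau_1\asymp\ell$. At that time $\ln(1/a)\asymp\ell$ and $\eta,\chi=o(1)$. Using the symmetry $\psi\to-\psi$, we may assume $\psi(\tau_1)\asymp1$ and $q(\tau_1)=\beta+o(1)$. From now on $f=1-o(1)$.

*Stage 2: growth of the scalar.* Let $\tau_2$ be the first time that $a=m/2$. Until then $m^2/2\le m^2f-a^2\le m^2$. Equation (3) gives $q\asymp1$, so $\psi$ grows exponentially. The ratio $r=y/\psi$ obeys
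$$\dot r=\psi(1-fr^2)-\big(f(d-2)+q\big)r .$$
Hence $r\le C$, and $r\ge c$ after unit time. It follows that $\tau_2$ is finite. Moreover,
$$\int_{\tau_1}^{\tau_2}f(y-1)\,d\tau=\ln\frac{a(\tau_2)}{a(\tau_1)}\asymp\ell .$$
Since $y\asymp\psi$ grows exponentially, this gives $\psi,p,y\asymp\ell$ at $\tau_2$.

*Stage 3: growth of the gauge field.* Consider the following interval of length $\ell^{-3/4}$, for as long as $a\le\ell^{1/2}$. The scalar equation gives $p=O(\ell^{5/4})$, so $\psi$ changes by $O(\ell^{1/2})$. Thus $\psi\asymp\ell$, and Eq. (3) keeps $y\asymp\ell$. Therefore $a$ increases to $\ell^{1/2}$ at a time $\tau_3=\tau_2+O(\ell^{-1}\ln\ell)$, inside this interval. At $\tau_3$,
$$\psi\asymp y\asymp\ell,\qquad p/a=O(\ell^{3/4}),\qquad b\asymp\ell^{3/2}.$$

*Stage 4: damped oscillation.* Let $a_0>m$ be a large constant. Let $\tau_4$ be the first later time that $a=a_0$, and put $t=\tau-\tau_3$. For $W=\psi^2+(p+\psi)^2/a^2$, Eq. (2) gives
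$$\dot W=-2\psi^2-2\big[f(d-1+y)-1\big]\frac{(p+\psi)^2}{a^2}+O(W/a)\le-\tfrac32W$$
until $\tau_4$, where we used $d\ge3$. Comparison in the equation for $y$ then yields
$$W\le C\ell^2e^{-3t/2},\qquad y\le C\ell e^{-3t/4}. \tag{13}$$
In particular $\tau_4$ is finite.

Since $\dot b\ge-(d-1)b$, we have $a\ge c\ell^{3/2}$ at $t=1$. Since $\dot a\ge-a$, it follows that
$$a\ge c\ell^{3/2}e^{-t}\quad(t\ge1),\qquad \tau_4-\tau_3\ge\tfrac32\ln\ell-C. \tag{14}$$
By Eq. (13), $W=O(\ell^{-1/4})$ and $y=O(\ell^{-1/8})$ at $\tau_4$.

To bound $a$ from above, put $\gamma=f(d-1+y)/2$ and $I=a\psi^2+(p+\gamma\psi)^2/a$. Direct differentiation gives
$$\dot I=-dfI+\frac{2G}{a}\,\psi(p+\gamma\psi),\qquad G=m^2f+\dot\gamma+\gamma(df-\gamma).$$
Here $G=O(\ell^2)$ by Eqs. (3) and (13), and $2|\psi(p+\gamma\psi)|\le I$. So $I$ decreases whenever $a\ge C\ell^2$. When $a_0\le a\le C\ell^2$, Eq. (13) gives $I=O(\ell^4)$. Hence $I=O(\ell^4)$ throughout this stage. From $\dot b\le I-b$ and $\dot a=f(b-a)$ we get $a,b=O(\ell^4)$. After a time $C\ln\ell$ we have $y\le1/2$ and $\dot a\le-a/4$. Thus
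$$a\le C\ell^4,\qquad \tau_4-\tau_3\le C\ln\ell. \tag{15}$$

*Stage 5: return.* At $\tau_4$ the orbit is within $o(1)$ of $(0,0,a_0,0,0)$, whose orbit is $a=a_0e^{-(\tau-\tau_4)}$. It therefore reaches $\Sigma$ at a time $\tau_5=\tau_4+O(1)$.

This is the first return, because $a<\varepsilon$ in Stage 1, $|\xi|>\varepsilon/2$ in Stage 2, and $a>\varepsilon$ afterwards. The times $\tau_2$ and $\tau_5$ are successive first hitting times with transversal crossings, so they depend continuously on the initial point.

There is at most one node before $\tau_2$. By Sturm comparison, Eq. (14) gives at least $c\ell^{3/2}$ nodes in $1\le t\le2$, and Eq. (15) gives at most $C\ell^4\ln\ell$ nodes in all. This proves the bounds on $\Theta$.

Finally, $H=p^2+a^2\psi^2$ satisfies $\dot H\ge-CH$ while $a\ge\varepsilon$. Since $H(\tau_2)\ge1$ and $\tau_5-\tau_2\le C\ln\ell$, the amplitude bound follows. ∎

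We turn this estimate into a topological horseshoe by stretching paths, following the method of Refs. [14, 15]. For a large integer $N$, define the compact sets
$$S=\{Y\in\Sigma:\ |\zeta|\le e^{-N},\ |\xi|+|\eta|\ge N^{-6K}\},\qquad D=\{Y\in S:\ \ell\le N^6\}.$$
Since $|g|\le C\varepsilon|\eta|$ with $C$ independent of $\varepsilon$, we have $|\xi|<|\eta|$ on $S$, and hence $\psi p<0$. A *crossing* is a path in $S$ joining the faces $\zeta=e^{-N}$ and $\zeta=-e^{-N}$.

**Lemma 3.** For each $n\in\mathcal I$, every crossing has a subpath in $D$ whose image under $\mathcal R$ is a crossing, and whose orbits have exactly $n$ nodes before returning.

*Proof.* Take a subpath in $D$ on which $\ell$ runs from $N$ to $N^6$. By symmetry we may assume that the initial angle lies in $(\pi/2,\pi)$. By Eq. (12), the angle on return runs continuously from at most $N^5+\pi$ to at least $N^6$.

Let $\theta_+\in(0,\pi/2)$ be defined by $\cot\theta_+=\beta$. Choose a subpath on which the angle on return traverses, and stays in, the interval $[\theta_++n\pi,\ \theta_++(n+1)\pi]$. At the two ends of its image $\eta=0$, so $\zeta=\xi$. These two values have opposite signs, and their moduli are at least $N^{-6K}>e^{-N}$.

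By Eq. (12), a further subpath is therefore mapped to a crossing. On that crossing $\psi p<0$, so the angle lies in $(n\pi+\pi/2,(n+1)\pi)$. The number of nodes is $n$. ∎

Iterating Lemma 3, we obtain nested compact subpaths of any crossing, one for each finite sequence in $\mathcal I$. The last image of each is a crossing, so it contains a point with $\zeta=0$. That orbit tends to $O$ without further nodes. For an infinite sequence, the corresponding initial points accumulate at a point of the nested intersection. Its returns remain in $D$ and realize the whole sequence.

*Proof of Theorem 2.* For (b), Eq. (4) shows that $\psi,p,b,\chi=o(a)$ along the ground state. For small $\varepsilon$ it therefore passes through the interior of $\Sigma$, with $(\xi,\eta)\neq0$. The flow carries a piece of the given arc to a path in $\Sigma$ on which $\zeta$ changes sign. For all large $N$ this path contains a crossing, and the preceding construction applies.

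For (a), first let $m^2>0$. Let $\Lambda$ consist of the points of $D\cap\{\chi=0\}$ all of whose returns lie in $D$ with node numbers in $\mathcal I$. The node number is locally constant on $D\cap\mathcal R^{-1}D$, since nodes are simple and $\psi\neq0$ on $D$. Hence $\Lambda$ is compact. The sequence of node numbers maps it continuously onto the full shift on $N^5+1$ symbols, taking $\mathcal R$ to the shift map.

The same holds for $\bigcap_j\mathcal R^j\Lambda$, on which $\mathcal R$ is a homeomorphism. Its entropy is therefore at least $\ln(N^5+1)$. The orbits through this set form a compact suspension. By Abramov's formula [16], the entropy of a suspended measure is the entropy of the return map divided by the mean return time. The return time is bounded on $D$, so the variational principle [17] gives positive topological entropy for the flow.

Now let $m^2\le0$. A recurrent point has $\chi=0$. Where $a>0$,
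$$\frac{d}{d\tau}\Big(\psi^2+\frac{p^2}{a^2-m^2}\Big)\le-\frac{2(d-1)p^2}{a^2-m^2}.$$
A recurrent orbit with $a>0$ would thus have $p\equiv0$, hence $\psi\equiv0$, and then $a\to0$, a contradiction. So recurrent orbits have $a=b=0$. There the flow is linear with real eigenvalues, and the recurrent points are equilibria. By Poincaré recurrence, every invariant probability measure is carried by equilibria. The variational principle gives zero entropy on every compact invariant set. ∎

*Proof of Theorem 3.* Choose $\varepsilon$ so that $\Gamma$ passes through the relative interior of $\Sigma\cap\{\chi=0\}$. Follow the path $\sigma\mapsto\Phi(e^{i\sigma})$, with $|\sigma|$ small, to $\Sigma$. These orbits have no nodes before reaching $\Sigma$.

We claim that $\partial_\sigma\zeta\neq0$ at $\sigma=0$. The $\sigma$ direction is independent of the flow direction, because $\alpha\ne0$. If both were tangent to the stable manifold of $O$, some nonzero combination would have $\delta\hat\mu=0$, contradicting Lemma 1(iii). So the path contains a crossing for a large $N$, which we now fix.

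Take a sequence $n_1,\dots,n_j$ in $\mathcal I$ with sum $n$. Lemma 3 gives an interval $[\sigma_-,\sigma_+]$ realizing it, such that after $j$ bursts $\zeta$ has opposite signs at the two ends. By Eq. (11), for large $L$ the regular solution with data $P(\sigma,L)$ follows these bursts. It then crosses $a=\varepsilon$ at a point $Z$ and a time $L+t$, with exactly $n$ nodes behind it. Both $Z$ and $t$ are continuous in $(\sigma,L)$, $t$ is bounded, and $\zeta(Z)$ keeps its opposite signs at $\sigma_\pm$.

Let $Z^0$ be the projection of $Z$ onto $\zeta=0$ along the $\xi$ axis, and put
$$F(\sigma,L)=L+t+\ln\hat\mu(Z^0)=L+O(1).$$
Given a large $\mu$, consider the rectangle $\sigma_-\le\sigma\le\sigma_+$, $|L-\ln\mu|\le C$. The function $\zeta(Z)$ has opposite signs on one pair of sides, and $F-\ln\mu$ has opposite signs on the other pair. By the Poincaré–Miranda theorem they have a common zero. It is a source-free solution with chemical potential $\mu$ and exactly $n$ nodes, and $|P-P_*|\asymp e^{-\alpha L}\asymp\mu^{-\alpha}$.

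Two different sequences with the same sum differ at a common position, so their intervals are disjoint. Since $P(\sigma,L)$ determines $L$ and $\sigma$, their solutions are distinct. The number $\nu(n)$ of such sequences satisfies $\nu(n)\ge1$ for $n\ge N^5$, and
$$\nu(n)\ge\nu(n-N^5)+\nu(n-N^5-1)\qquad(n>2N^5).$$
It therefore grows exponentially. ∎

## V. Specific Heat

We now restore $z_0$ and write $\bar\mu=\mu z_0$. As in Ref. [5], the specific heat of the matter sector is $c_s=-T\,\partial_T^2\Omega$ at fixed $\mu$. The free energy density $\Omega$ is the value of
$$\Omega=\frac12\int_0^{z_0}dz\,\Big[z^{1-d}\Big(f\psi'^2+\frac{m^2\psi^2}{z^2}-\frac{A^2\psi^2}{f}\Big)-z^{3-d}A'^2\Big] \tag{16}$$
on the ground state.

**Theorem 4.** For $m^2>0$, as $T/\mu\to0$,
$$c_s=\Big(\frac{4\pi}{d}\Big)^{d}\,T^{d-1}\left[\frac{d(d-1)^2m^2}{2}\,\ln\frac{\mu}{T}+O(1)\right]. \tag{17}$$
In particular, $c_s>0$ on all but finitely many turns of the spiral.

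*Proof.* The functional (16) is stationary on solutions. Its derivative in $z_0$ comes only from the explicit dependence of $f$ and from the moving endpoint, where $A(z_0)=0$. This gives $z_0\partial_{z_0}\Omega=z_0^{-d}s(\bar\mu)$, with
$$s=\frac{E^2+m^2h^2}{2}+\frac d2\int_{-\infty}^{\infty}\frac{p^2+a^2\psi^2}{f}\,d\tau . \tag{18}$$
Consequently
$$c_s=(4\pi/d)^d\,T^{d-1}\big[(d-1)s-\bar\mu s'\big].$$

Put $L=\ln\bar\mu$. The part of Eq. (18) from $\tau<0$ is a smooth function of $P$. By Step 5 of Theorem 1, the integrand equals $(d-1)m^2+O(e^{-\tau}+e^{\alpha(\tau-L)})$ for $0\le\tau\le L$. By Eqs. (4) and (9), it decays exponentially in $\tau-L$ afterwards. Hence
$$s=\tfrac12\,d(d-1)m^2L+O(1).$$

It remains to prove $\bar\mu s'=O(1)$. Let $\delta$ denote the derivative along the contour at fixed $\tau$, normalized by $|\delta P|=e^{-\alpha L}$. In $\mathcal N$ put $U_1=e^{-\lambda\tau}\delta u$ and $U_2=e^{-\alpha\tau}\delta v$. With a suitable norm for $v$, the linearized equations give
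$$|\dot U_1|\le Ce^{-\tau}|U_1|+C|u||U_2|,\qquad \frac{d}{d\tau}|U_2|\le-2|U_2|+Ce^{-\tau}|U_1| .$$
Gronwall's inequality, applied to $|U_1|+C|U_2|$, yields $U_1=O(|\delta P|)$ and then $U_2=O(e^{-\tau}|\delta P|)$. Dominated convergence gives $U_1(L-t_0)=J\,\delta P+o(|\delta P|)$.

Thus every limit of $\delta Y(L-t_0)$ is a nonzero vector at $\Gamma(-t_0)$, tangent to both the unstable manifold of $X$ and the stable manifold of $O$. By Lemma 1(iii) it has $\delta\hat\mu\ne0$. Since $\delta\hat\mu=e^{t_0}\delta\bar\mu/\bar\mu$, we conclude that $|\delta\bar\mu/\bar\mu|\ge c$.

It follows that $\bar\mu\,\partial_{\bar\mu}Y$ is $O(e^{\alpha(\tau-L)})$ for $0\le\tau\le L$, and $O(e^{-(\tau-L)})$ for $\tau\ge L$. Differentiating Eq. (18) gives $\bar\mu s'=O(1)$. ∎

The coefficient can be checked against Ref. [6]. For $d=3$ and large charge $e$, the Lifshitz exponent there is $z_L\simeq1+m^2/2e^2$. In units with $16\pi G=1$, the entropy $4\pi(4\pi T/3)^2$ should then acquire the factor $(\mu/T)^{2-2/z_L}$. Its term of order $1/e^2$ is $4\pi(4\pi T/3)^2m^2\ln(\mu/T)$, which agrees with Eq. (17).

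## VI. Summary and Discussion

We analysed the probe holographic superconductor with $m^2>0$ in every dimension $d\ge3$. The phase space folding seen in Ref. [5] continues without end: the ground state contour is asymptotically a logarithmic spiral, with the exponent (5).

We also answered the question about chaos raised there. The radial flow has positive topological entropy exactly when the order parameter is irrelevant. The closure of the phase space meets every arc transverse to the ground state contour in an uncountable set. The chaos also affects the boundary value problem, which at low temperature has exponentially many solutions with the same $T$, $\mu$ and node number.

The specific heat follows the law (17), so it is not exponentially suppressed, and folding does not by itself imply a negative specific heat. We have not determined the sign of $c_s$ at intermediate temperatures.

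All our results concern the probe limit. We have not studied the dynamical stability of the excited states, and the constants $N$, $n_0$ and $\kappa$ are not optimized. Since the horseshoe is compact and is built from strict crossing conditions, we expect it to survive weak backreaction. It would be interesting to find the smallest charge for which it does.

## References

[1] J. M. Maldacena, Adv. Theor. Math. Phys. **2**, 231 (1998).

[2] S. S. Gubser, "Breaking an Abelian gauge symmetry near a black hole horizon," arXiv:0801.2977.

[3] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. **101**, 031601 (2008), arXiv:0803.3295.

[4] G. T. Horowitz and M. M. Roberts, "Holographic superconductors with various condensates," arXiv:0810.1077.

[5] Y. Kim, Y. Ko and S.-J. Sin, "Density driven symmetry breaking in holographic superconductors," arXiv:0904.4567.

[6] S. S. Gubser and A. Nellore, "Ground states of holographic superconductors," arXiv:0908.1972.

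[7] W. Zheng, "Asymptotically anti-de Sitter spherically symmetric hairy black holes," arXiv:2410.04758.

[8] S. Yu, "Exact holographic superfluid at the Bogomolny point: transport, large charge, and Rényi entropies," arXiv:2610.40371.

[9] Y.-Q. Wang, T.-T. Hu, Y.-X. Liu, J. Yang and L. Zhao, "Excited states of holographic superconductors," arXiv:1910.07734.

[10] M. De Clerck, S. A. Hartnoll and J. E. Santos, "Mixmaster chaos in an AdS black hole interior," arXiv:2312.11622.

[11] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[12] V. P. Frolov, Phys. Rev. D **74**, 044006 (2006); D. Mateos, R. C. Myers and R. M. Thomson, Phys. Rev. Lett. **97**, 091601 (2006).

[13] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations* (Springer, 1983).

[14] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[15] D. Papini and F. Zanolin, Adv. Nonlinear Stud. **4**, 71 (2004).

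[16] L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959).

[17] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
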